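\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Mthm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}^2}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ld}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The inverse spectral transform for dKP]
{The Inverse Spectral Transform for the Dispersionless KP Equation:
Justification and Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the inverse spectral transform of Manakov and Santini for the
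dispersionless Kadomtsev--Petviashvili equation with small analytic data.
It yields the solution of the Cauchy problem, its multivalued continuation
past wave breaking, and its long-time profile. For a dense set of Schwartz
data, including arbitrarily small ones, the eigenfunctions required by the
transform are shown not to exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The dispersionless Kadomtsev--Petviashvili (dKP), or
Khokhlov--Zabolotskaya, equation $(u_t+uu_x)_x+u_{yy}=0$ is the basic
integrable model of wave breaking in two space dimensions. It appears in
nonlinear acoustics, in Whitham theory and in Einstein--Weyl geometry; see
\cite{DMT,Kr,MS14,TT}. We write it as the system
\begin{equation}\label{dkp}
u_t+uu_x+v_y=0,\qquad v_x=u_y,\qquad u|_{t=0}=u_0 .
\end{equation}

The Lax pair of dKP consists of vector fields. At $t=0$ the first of them is
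\[
L=\p_y+\ld\,\p_x-u_{0,x}(x,y)\,\p_\ld .
\]
For real $\ld$ it describes a particle with position $x$, velocity $\ld$ and
time $y$ in the potential $u_0$. The limit of $(\ld,x-\ld y)$ along the
trajectory as $y\to-\infty$ is a pair of real solutions of $L\varphi=0$, the
\emph{Jost eigenfunctions} $\varphi(x,y,\ld)$. Let $\C_+$ be the upper
half-plane. By a \emph{holomorphic eigenfunction} we mean a $C^1$ solution
of $L\Psi=0$ on $\R^2\times\C_+$ that is holomorphic in $\ld$.

Manakov and Santini \cite{MS06} proposed an inverse spectral transform for
\eqref{dkp}. They postulated two holomorphic eigenfunctions asymptotic to
$\ld$ and $x-\ld y$. The spectral data express the boundary values of these
functions through $\varphi$, and $u$ is recovered from a nonlinear
Riemann--Hilbert problem. In \cite{MS08} they deduced formally an implicit
formula $u=U(x-2tu,y,t)$, a long-time profile and a description of wave
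breaking. The multivalued solution after breaking was studied numerically in
\cite{GKE}.

Grinevich, Santini and Wu \cite{GSW} made the method rigorous for the Pavlov
equation with small compactly supported data. The Lax fields of that
equation do not contain $\p_\ld$, so that each non-real $\ld$ gives a linear
Beltrami equation. For dKP, Grinevich and Santini \cite{GS} constructed the
eigenfunctions in regions $|\Im\ld|>C_0$, where $C_0>0$ depends on $u_0$.
They also report an unpublished result of Wu on the solvability of the
Riemann--Hilbert problem with given small data. The spectral data, however,
live on the real axis. \emph{Whether the eigenfunctions exist up to the real
axis, and whether the transform solves the Cauchy problem for dKP, has
remained open.} The first question is named as the main difficulty in
\cite{MS14} and in \cite[Remark~2.1]{GSW}.

We answer both questions affirmatively for small analytic data, and
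negatively for small Schwartz data.

\subsection{Main results}
Write $z=(x,y)$, $\br{\,\cdot\,}=(1+|\cdot|^2)^{1/2}$ and
$\rho(a,b)=(1+|a|^2+|b|^2)^{1/2}$. Fix $0<\delta<1$ and put
\[
\D_\delta=\{z\in\C^2:\ |\Im z|<\delta\br{\Re z}\}.
\]
In the first two theorems $u_0$ is real on $\R^2$, holomorphic on
$\D_\delta$, and
\begin{equation}\label{small}
\ep:=\sup_{\D_\delta}\,\br z^3|u_0(z)|\le\ep_0,
\end{equation}
where $\ep_0>0$ is a sufficiently small constant depending only on $\delta$.
Small multiples of $P(x,y)e^{-x^2-y^2}$, with $P$ a real polynomial, are
examples. No condition on $\int u_0\,dx$ is imposed. Constants $C,c>0$ depend
only on $\delta$ and on their subscripts.

\begin{Mthm}\label{main1}
Assume \eqref{small}.
\begin{itemize}
\item[(i)] There is a unique pair $\Psi=(\Lambda,M)$ of holomorphic
eigenfunctions such that $\Psi-(\ld,x-\ld y)\to0$ as $|z|\to\infty$, locally
uniformly in $\ld\in\C_+$. It is real-analytic on
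$\R^2\times\overline{\C}_+$, and there
\begin{equation}\label{Psiest}
|\Psi-(\ld,x-\ld y)|\le\frac{C\ep}{\rho(\ld,x-\ld y)},\qquad
\lim_{\ld\to\infty}\ld(\Lambda-\ld)=u_0 .
\end{equation}
\item[(ii)] For real $\ld$ one has $\Psi=\K(\varphi)$, where the spectral
data $\K=\mathrm{id}+\chi:\R^2\to\C^2$ satisfy $\det D\K=1$ and, for all
$j,l\ge0$,
\begin{equation}\label{chi}
|\p_a^j\p_b^l\chi_1(a,b)|\le\frac{C_{jl}\,\ep}{\rho(a,b)^{2+l}},\qquad
|\p_a^j\p_b^l\chi_2(a,b)|\le\frac{C_{jl}\,\ep}{\rho(a,b)^{1+l}} .
\end{equation}
\end{itemize}
\end{Mthm}

Let $\Hd\subset L^2(\R)$ be the Hardy space of $\C_+$. Given $(\xi,y,t)$,
the inverse problem is to find a real function $\phi:\R\to\R^2$ with
\begin{equation}\label{inv}
\phi-\phi^0\in L^2,\qquad \K(\phi)-\phi^0\in\Hd,\qquad
\phi^0(\ld)=(\ld,\ \xi-y\ld-t\ld^2).
\end{equation}
Eliminating $\phi$ between $\Psi^+=\K(\phi)$ and
$\Psi^-=\overline{\K(\phi)}$ gives the Riemann--Hilbert problem of
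\cite{MS06,MS08}. We set
\begin{equation}\label{UV}
U=-\frac1\pi\int_\R\Im\chi_1(\phi(\ld))\,d\ld,\qquad
V=\frac1\pi\int_\R\ld\,\Im\chi_1(\phi(\ld))\,d\ld,
\end{equation}
where $V$ is defined only for $t\neq0$.

The plane $t=0$ is characteristic for \eqref{dkp}, so uniqueness requires a
condition at infinity. We call a real solution
$u,v\in C^1(\R^2\times(0,T])$ \emph{outgoing} if $u$ is continuous up to
$t=0$, if $u$ and $u_x$ are bounded, and if
\begin{equation}\label{out}
\liminf_{R\to+\infty}\int_0^T\!\!\int_\R(u^2+v^2)(R,y,t)\,dy\,dt=0 .
\end{equation}
Condition \eqref{out} holds whenever $u,v\in L^2(\R^2\times(0,T))$. A
\emph{multivalued solution} is a three-dimensional submanifold of the
$(x,y,t,u,v)$-space on which
\begin{equation}\label{forms}
\begin{aligned}
&du\wedge dx\wedge dy+u\,du\wedge dy\wedge dt-dv\wedge dx\wedge dt=0,\\
&du\wedge dx\wedge dt+dv\wedge dy\wedge dt=0 .
\end{aligned}
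\end{equation}
On a graph over $(x,y,t)$ these are the differential equations in
\eqref{dkp}.

\begin{Mthm}\label{main2}
Assume \eqref{small}. Then \eqref{inv} has a unique solution for all
$(\xi,y)\in\R^2$ and $t\ge0$, and the following holds.
\begin{itemize}
\item[(i)] $U$ is continuous and $U(\cdot,\cdot,0)=u_0$. For $t>0$ the
functions $U,V$ are smooth, $|U|+|U_\xi|\le C\ep(1+t)^{-1/2}$, and
\begin{equation}\label{param}
x=\xi+2t\,U(\xi,y,t),\qquad u=U(\xi,y,t),\qquad v=V(\xi,y,t)
\end{equation}
is a smooth embedded multivalued solution.
\item[(ii)] Let $T_*$ be the supremum of all $T$ such that $1+2tU_\xi$ has a
positive lower bound on $\R^2\times(0,T]$. Then $T_*\ge c\ep^{-2}$. For each
$T<T_*$, formula \eqref{param} defines the unique outgoing solution of
\eqref{dkp} on $[0,T]$.
\item[(iii)] The limit
\[
G(X,\nu)=\lim_{t\to\infty}\sqrt t\;U(X-t\nu^2,\,-2t\nu,\,t)
\]
exists locally uniformly. It is given by \eqref{inv} and the first formula
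in \eqref{UV}, with $\phi^0$ replaced by $(\nu,X-\ld^2)$. If
$u_0\not\equiv0$, then $G\not\equiv0$, and $u$ in \eqref{param} is not a
single-valued function of $(x,y)$ at any sufficiently large time. In
particular $T_*<\infty$.
\end{itemize}
\end{Mthm}

No smallness condition in Schwartz seminorms can replace \eqref{small}.

\begin{Mthm}\label{main3}
The real potentials $u_0\in C_c^\infty(\R^2)$ for which every holomorphic
eigenfunction is constant are dense in the real Schwartz space
$\mathcal S(\R^2)$. Moreover, there is a real $u_1\in\mathcal S(\R^2)$ such
that every nonzero real multiple of $u_1$ has only constant holomorphic
eigenfunctions.
\end{Mthm}

\subsection{Organization}
Section~2 treats the direct problem and proves Main Theorem~\ref{main1}.
Section~3 treats the inverse problem and proves Main Theorem~\ref{main2}.
The counterexamples are built in Section~4, which is independent of
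Sections~2 and~3. Section~5 records the questions that remain.

\section{The direct spectral problem}

As in \cite{GS}, we look for the level sets $\Lambda=k$, which are governed
by a complex Hamilton--Jacobi equation. On $\R^2$ this equation loses
ellipticity when $k$ becomes real. We therefore solve it on a tilted real
plane in $\C^2$, where it is uniformly elliptic for $k$ in a neighbourhood
of $\overline\C_+$. We then return to $\R^2$ along complex trajectories.

\subsection{The tilted plane}
Put $\tau=\delta/4$, $\ell_k(z)=x-ky$ and
\[
\Pi=\{(\alpha-i\tau\beta,\ \beta+i\tau\alpha):\ \alpha,\beta\in\R\}.
\]
The real-linear map $(\alpha,\beta)\mapsto\ell_k(z)\in\C$ has norm at most
$C\br k$. Up to sign its determinant is $\tau\br k^2+(1+\tau^2)\Im k$, which
is at least $\tau\br k^2/2$ if $\Im k>-\tau/4$. For such $k$,
\begin{equation}\label{iso}
|\ell_k(z)|\asymp\br k|z|,\qquad z\in\Pi .
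\end{equation}
So the complex line $\ell_k=w$ meets $\Pi$ in exactly one point
$z_*(k,w)=(x_*,y_*)$, and $\br{z_*}\asymp\rho(k,w)/\br k$.

Given $z_0=(x_0,y_0)\in\R^2$ and $\ld\in\overline\C_+$, put
$w_0=\ell_\ld(z_0)$ and define the polydisc
\begin{equation}\label{Q}
Q=\big\{(k,w):\ |k-\ld|<c_0,\ \
|w-w_0|<c_0\min(\rho(\ld,w_0),\br{z_0})\big\}.
\end{equation}
We write $rQ$ for the concentric polydisc with radii multiplied by $r$.

\begin{lem}\label{segment}
If $c_0=c_0(\delta)<\tau/8$ is small enough, then for $(k,w)\in Q$ the
straight segment from $z_*(k,w)$ to $(w+ky_0,y_0)$ lies in $\D_{\delta/2}$.
\end{lem}

\begin{proof}
First let $(k,w)=(\ld,w_0)$. Real rotations preserve $\R^2$, $\Pi$ and
$\D_{\delta/2}$. The map $\ell_\ld:\R^2\to\C$ has determinant
$-\Im\ld\le0$. By the singular value decomposition, a rotation turns it into
a complex multiple of $x-i\sigma y$ with $0\le\sigma\le1$. In the rotated
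coordinates
\[
\Re z_*=\Big(\frac{x_0}{1+\sigma\tau},\ \frac{\sigma y_0}{\sigma+\tau}\Big).
\]
Hence $z_r=(1-r)z_*+rz_0$, $0\le r\le1$, satisfies
\begin{equation}\label{zr}
|\Re z_r|\ge\max(|\Re z_*|,\,r|z_0|),\qquad
|\Im z_r|\le\tau|\Re z_*|\le\tau|\Re z_r| .
\end{equation}
Now let $(k,w)\in Q$. Since
\[
\ell_k\big(z_*(k,w)-z_*(\ld,w_0)\big)=w-w_0+(k-\ld)\,y_*(\ld,w_0),
\]
the initial point moves by at most $Cc_0\br{z_*}$, by \eqref{iso}. The end
point moves by at most $2c_0\br{z_0}$. By \eqref{zr} the point $z_r$ moves
by at most $Cc_0\br{\Re z_r}$, so it stays in $\D_{\delta/2}$.
\end{proof}

\subsection{The Hamilton--Jacobi equation}
The restrictions of $dx,dy$ to $\Pi$ are a basis of the complex one-forms.
For a function $f$ on $\Pi$ we define $f_x,f_y$ by $df=f_x\,dx+f_y\,dy$.

\begin{lem}\label{HJ}
For $\Im k>-\tau/8$ there is a function $s(\cdot,k)\in C^2(\Pi)$,
holomorphic in $k$, such that
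\begin{gather}
s_y+ks_x+\tfrac12s_x^2+u_0=0\quad\text{on }\Pi,\label{hj}\\
|\nabla^js|+|\nabla^js_k|\le C\ep\br k^{-1}\br z^{-1-j},\qquad j=0,1.
\label{sest}
\end{gather}
\end{lem}

\begin{proof}
Let $X^m_n$ be the Banach space of functions on $\Pi$ with norm
\[
\sup_{z\in\Pi}\ \br z^n\,
\big\|f(z+\br z\,\cdot\,)\big\|_{C^{m,1/2}(\{|\cdot|\le1/2\})}.
\]
Cauchy's estimates give $\|u_0\|_{X^1_3}\le C\ep$, and
$\|f_xg_x\|_{X^1_3}\le C\|f\|_{X^2_1}\|g\|_{X^2_1}$.

Let $\Im k>-\tau/4$. By \eqref{iso}, $\zeta=\ell_k/\br k$ is a uniformly
bi-Lipschitz linear coordinate on $\Pi$. From
$(f_y+kf_x)\,dx\wedge dy=d\ell_k\wedge df$ we see that $\p_y+k\p_x$ is
$\p_{\bar\zeta}$ times a constant of size $\br k$. With a suitable fixed
orientation of $\Pi$, it therefore has the right inverse
\[
\mathcal G_kf(z)=\frac1{2\pi i}\int_\Pi
\frac{f(z')\,dx'\wedge dy'}{\ell_k(z-z')} .
\]
We have $\int_\Pi\br{z'}^{-3}|z-z'|^{-1}\le C\br z^{-1}$. This and the
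rescaled interior Schauder estimate for $\p_{\bar\zeta}$ give
$\|\mathcal G_k\|_{X^1_3\to X^2_1}\le C/\br k$. Thus
$s\mapsto-\mathcal G_k(u_0+s_x^2/2)$ is a contraction of a ball of radius
$C\ep/\br k$ in $X^2_1$.

The iterates starting from $0$ are bounded in $X^2_1$ and pointwise
holomorphic in $k$. So is their limit $s$, which is then holomorphic with
values in $X^2_1$ by Cauchy's formula. Cauchy's estimate on discs of radius
$\tau/8$ bounds $s_k$.
\end{proof}

\subsection{The eigenfunctions}
In the variables $p=\ld$ and $q=x-py$, the integral curves of $L$ solve
\begin{equation}\label{ode}
\frac{dp}{dy}=-u_{0,x}(q+py,y),\qquad
\frac{dq}{dy}=y\,u_{0,x}(q+py,y).
\end{equation}
The energy $E=p^2/2+u_0$ satisfies $dE/dy=u_{0,y}$. We use these equations
also for complex $y,p,q$.

\begin{prop}\label{Ky}
For each $y_0\in\R$ there is a holomorphic map $K_{y_0}:(p,q)\mapsto(k,M)$,
defined on the union of the polydiscs $\frac14Q$ over all $x_0\in\R$ and
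$\ld\in\overline\C_+$, with the following properties. It is real-analytic in
$y_0$, it satisfies $\det DK_{y_0}=1$ and $|DK_{y_0}|\le2$, and
\begin{equation}\label{Keq}
\p_yK_y=u_{0,x}(q+py,y)\,(\p_p-y\p_q)K_y .
\end{equation}
On $\frac14Q$, with $\rho=\rho(\ld,w_0)$,
\begin{equation}\label{Kest}
|k-p|+|k^2-p^2-2u_0(q+py_0,y_0)|\le\frac{C\ep\br\ld}{\rho^2},\qquad
|M-q|\le\frac{C\ep}{\rho}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: transport.} Let $(k,w)\in Q$, so that $\br k\asymp\br\ld$ and
$\rho(k,w)\asymp\rho$. We solve \eqref{ode} along the segment from $y_*$ to
$y_0$, starting at the point $z_*=z_*(k,w)$ with
\[
p_*=k+s_x(z_*,k),\qquad q_*=x_*-p_*y_*=w-y_*s_x(z_*,k).
\]
By \eqref{hj} the initial energy is $k^2/2-s_y(z_*,k)$. We claim that along
the segment
\begin{equation}\label{boot}
|p-k|+|2E-k^2|\le C\ep\br\ld\rho^{-2},\qquad |q-w|\le C\ep\rho^{-1}.
\end{equation}
At $y_*$ this follows from \eqref{sest}. The free trajectory
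$z(y)=(w+ky,y)$ satisfies $\br{z(y)}\ge\rho(k,w)/\br k$ and
$|dz|=\br k|dy|$. Hence, along any straight segment or ray,
\begin{equation}\label{line}
\int\br{z(y)}^{-n}|dy|\le C\br\ld^{\,n-2}\rho^{1-n},\qquad n=3,4 .
\end{equation}
On $\D_{3\delta/4}$ we have $|\nabla u_0|\le C\ep\br z^{-4}$. By
Lemma~\ref{segment}, this bound applies to the true trajectory $(q+py,y)$ as
long as it stays within $c\br{z(y)}$ of $z(y)$. Up to that moment,
\eqref{ode} and \eqref{line} give \eqref{boot}. But \eqref{boot} bounds the
distance between the two trajectories by $C\ep\br{z(y)}$. For small $\ep$
the solution therefore reaches $y_0$, and the claim holds.

We obtain two $C^1$ maps
\[
A(k,w)=\big(k,\ w+s_k(z_*,k)\big)=:(k,M),\qquad B_{y_0}(k,w)=(p,q)(y_0).
\]
By \eqref{sest} and \eqref{iso}, $|M-w|\le C\ep/\rho(k,w)$ and the real
derivative of $M-w$ in $w$ is $O(\ep)$. Thus $A$ is a diffeomorphism of
$\{\Im k>-\tau/8\}\times\C$, and $\Phi_{y_0}=B_{y_0}\circ A^{-1}$ is defined
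on $\frac34Q$.

\emph{Step 2: holomorphy.} The function $S=kx-k^2y/2+s$ of $z_*\in\Pi$ and
$k$ satisfies $dS=p_*dx-E\,dy+M\,dk$. Applying $d$, we find that the
holomorphic form
\[
\omega=dp\wedge dx-dE\wedge dy
\]
pulls back to $dk\wedge dM$ under $(k,w)\mapsto(z_*,p_*)$. Since
$d\omega=0$ and $\iota_L\omega=0$, the pull-back does not change when the
points are moved along complex integral curves of $L$. On $y=y_0$ we have
$\omega=dp\wedge dq$. Therefore the components of $\Phi_{y_0}$ satisfy
\[
dp\wedge dq=dk\wedge dM .
\]
This form is nonzero, so $dp$ and $dq$ are complex linear combinations of
$dk$ and $dM$. Hence $\Phi_{y_0}$ is holomorphic, with Jacobian $1$.

\emph{Step 3: inversion.} We have $\Phi_{y_0}-\mathrm{id}=O(\ep)$ on
$\frac34Q$, and both radii of $Q$ are at least $c_0$. So
$D\Phi_{y_0}=I+O(\ep)$ on the convex set $\frac12Q$. Each point of
$\frac14Q$ then has exactly one preimage in $\frac12Q$, and it lies at
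distance $O(\ep)$. The definition of $\Phi_{y_0}$ does not involve the
centre of $Q$, so these local inverses agree on overlaps. They define
$K_{y_0}$, and \eqref{Kest} follows from Step~1. Finally, for $y$ near
$y_0$ the map $\Phi_y$ is locally $\Phi_{y_0}$ followed by the flow of
\eqref{ode}. This gives analyticity in $y$ and \eqref{Keq}.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}
Define $\Psi(x,y,\ld)=K_y(\ld,x-\ld y)$. Equation \eqref{Keq} says that
$L\Psi=0$, and \eqref{Kest} gives \eqref{Psiest}.

Let $F$ be a component of the difference between $\Psi$ and another pair
with the same normalization. For $|k-i|<1/4$, Rouch\'e's theorem shows that
$\Lambda(z,\ld)=k$ has exactly one root $\ld=p(z,k)$ with $|\ld-i|<1/2$. The
root is simple, hence smooth in $z$. Since $L$ is tangent to
$\{\Lambda=k\}$, the function $f(z)=F(z,p(z,k))$ solves $f_y+pf_x=0$. As
$\Im p>0$, it is holomorphic in local isothermal coordinates. It tends to
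zero at infinity, so it vanishes by the maximum principle. Thus $F=0$ for
$\ld$ near $i$, and then for all $\ld\in\C_+$. This proves (i).

For (ii), fix $(a,b)\in\R^2$ and take $\ld=a$ and $z_0=(b+ay,y)$ with
$y\le-\rho$, where $\rho=\rho(a,b)$. The polydisc $Q$ then has centre
$(a,b)$ and radii $c_0$ and $c_0\rho$, independently of $y$. By
\eqref{Keq}, $|\p_yK_y|\le C\ep|y|^{-3}$ on $\frac14Q$. Hence $K_y$
converges there uniformly, as $y\to-\infty$, to a holomorphic map
$\K=\mathrm{id}+\chi$ with Jacobian $1$. In the limit \eqref{Kest} reads
\[
|\chi_1|\,(1+|2p+\chi_1|)\le C\ep\br a\rho^{-2},\qquad
|\chi_2|\le C\ep\rho^{-1}.
\]
So $|\chi_1|\le C\ep\rho^{-2}$, and Cauchy's estimates on $\frac14Q$ give
\eqref{chi}.

For real $(x,y,\ld)$, the argument of Step~1 applies along the real ray from
$y$ to $-\infty$. It shows that $\varphi$ exists and that
\begin{equation}\label{jost}
|\varphi-(\ld,x-\ld y)|\le C\ep/\rho(\ld,x-\ld y).
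\end{equation}
Since $\Psi$ is constant along the trajectory, passing to the limit gives
$\Psi=\K(\varphi)$. \qed

\section{The inverse spectral problem}

In this section we solve \eqref{inv}, derive the dKP equation from it, and
identify the resulting solution. The symbol $\|\cdot\|$ denotes the norm of
$L^2(\R,d\ld)$.

\subsection{The integral equation}
To treat $t\to\infty$ together with finite times, we allow the more general
function
\[
\phi^0(\ld)=(\nu+h\ld,\ \xi-y\ld-t\ld^2),\qquad
\theta=(h,\nu,\xi,y,t)\in\R^5,\quad (h,t)\ne(0,0).
\]
We put $\eta=\phi-\phi^0$, $\rho_0=\rho(\phi^0)$, $\rho=\rho(\phi)$ and
$N=\|1/\rho_0\|$. Constants $C_\theta$ are locally uniform in $\theta$.
Note that
\begin{equation}\label{rho}
\br\ld\le C_\theta\rho_0,\qquad |\rho-\rho_0|\le|\eta|,\qquad
\rho^{-1}\le\rho_0^{-1}+|\eta| .
\end{equation}

For real $g\in L^2$ the Cauchy integral
\[
\mathcal Cg(\ld)=\frac1\pi\int_\R\frac{g(\mu)\,d\mu}{\mu-\ld},
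\qquad\ld\in\C_+,
\]
has boundary value $\mathsf Hg+ig$, where $\mathsf H$ is the Hilbert
transform. It is the only element of $\Hd$ with imaginary part $g$.
Consequently \eqref{inv} is equivalent to
\begin{equation}\label{int}
\eta=\T\chi(\phi^0+\eta),\qquad \T f=\mathsf H\Im f-\Re f .
\end{equation}
This equation goes back to \cite{MS06}, and its scalar analogue was solved
by contraction in \cite{GSW}. We write $g=(g_1,g_2)=\Im\chi(\phi)$.

\begin{lem}\label{solve}
Equation \eqref{int} has a unique solution $\eta\in L^2(\R;\R^2)$. It
satisfies $\|\eta\|\le C\ep N$, and $U$ is continuous in $\theta$.

For fixed $h$ and for $t\ne0$, the functions $\eta$ and $g$ are smooth in
$(\nu,\xi,y,t)$ with values in $W^{1,2}(\R)$. Moreover $g_1=O(\br\ld^{-4})$
and $g_2=O(\br\ld^{-2})$, locally uniformly in these parameters, and the
same bounds hold for all derivatives with respect to them. Finally,
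\begin{equation}\label{UN}
|U|+|U_\xi|\le C\ep N^2\qquad(t\neq0).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{chi}, $|\chi(\phi^0)|\le C\ep/\rho_0$ and $|D\chi|\le C\ep$. So
the right side of \eqref{int} is a contraction of $L^2$, and its fixed point
satisfies $\|\eta\|\le C\ep N$. For any $\eta\in W^{1,2}$, \eqref{chi} and
\eqref{rho} give
\[
|\p_\ld\chi(\phi)|
\le C\ep|\eta'|+C_\theta(\rho^{-1}+\br\ld\rho^{-2})
\le C\ep|\eta'|+C_\theta(\rho_0^{-1}+|\eta|).
\]
Since $\T$ commutes with $\p_\ld$, the iterates starting from $0$ are
bounded in $W^{1,2}$. Hence the solution is bounded in $W^{1,2}$, and in
$L^\infty$, locally uniformly in $\theta$.

For fixed $\eta\in L^2$, the function $\chi(\phi^0+\eta)\in L^2$ is
continuous in $\theta$ by dominated convergence. The fixed point is
therefore continuous in $L^2$, and by interpolation in $L^\infty$. As
$|g_1|\le C_\theta\br\ld^{-2}$, the function $U$ is continuous.

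Now let $t\ne0$. For bounded $\eta$ we have $\rho\ge\br\ld^2/C_\theta$.
Regard $\chi(\phi^0+\eta)$ as a function of $(\ld,\nu,\xi,y,t,\eta)$. Each
differentiation produces $\p_a$ with a bounded coefficient, or $\p_b$ with a
coefficient $O(\br\ld^2)$. By \eqref{chi}, all derivatives of the two
components are thus $O(\br\ld^{-4})$ and $O(\br\ld^{-2})$ respectively. It
follows that the right side of \eqref{int} is a smooth map of the parameters
and of $\eta\in W^{1,2}$ into $W^{1,2}$.

Its derivative in $\eta$ is $Pf=\T(D\chi(\phi)f)$. Since
$\p_\ld D\chi(\phi)\in L^2$,
\[
\|Pf\|\le\tfrac14\|f\|,\qquad
\|(Pf)'\|\le\tfrac14\|f'\|+C_\theta\|f\|_\infty
\le\tfrac12\|f'\|+C'_\theta\|f\| .
\]
So $P$ has norm at most $1/2$ for the equivalent norm
$\|f\|+\|f'\|/(4C'_\theta)$ on $W^{1,2}$. The implicit function theorem,
together with uniqueness in $L^2$, gives smoothness. The parameter
derivatives of $\eta$ are bounded functions of $\ld$, which yields the
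stated decay of $g$ and of its derivatives.

Lastly, $\|1/\rho\|\le2N$ by \eqref{rho}. Differentiating \eqref{int} gives
$\eta_\xi=P\eta_\xi+\T\p_b\chi(\phi)$, whence $\|\eta_\xi\|\le C\ep N$. Thus
$|U|+|U_\xi|\le C\ep\int\rho^{-2}(1+|\eta_\xi|)\,d\ld\le C\ep N^2$.
\end{proof}

\subsection{The two-form}
Fix $h$ and let $t\ne0$. For $\ld\in\C_+$ put
$(\Lambda,M)=\phi^0+\mathcal Cg$; its boundary value is $\K(\phi)$. We use
the familiar encoding of dKP by the form $d\Lambda\wedge dM$
\cite{DMT,Kr,TT}, where $d$ acts on $\ld$ and on the parameters other
than~$h$.

\begin{lem}\label{poly}
The coefficients of $d\Lambda\wedge dM$ are polynomials in $\ld$. As
$\ld\to i\infty$,
\begin{equation}\label{exp}
\Lambda=\nu+h\ld+\frac U\ld-\frac V{\ld^2}+O(\ld^{-3}),\qquad
M=\xi-y\ld-t\ld^2+O(\ld^{-1}).
\end{equation}
These expansions may be differentiated in the parameters, and also in
$\ld$, in which case the remainders gain one order.
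\end{lem}

\begin{proof}
By Lemma~\ref{solve}, $\p_\ld\mathcal Cg\in\Hd$, and the parameter
derivatives of $\mathcal Cg$ are bounded elements of $\Hd$. A coefficient
$f$ of $d\Lambda\wedge dM$ is a sum of products containing at most one
$\ld$-derivative. Hence $(\ld+i)^{-n}f\in\Hd$ for some $n$. On the real axis
$d\Lambda\wedge dM=d\phi_1\wedge d\phi_2$, because $\det D\K=1$. So $f$ has
real boundary values. By reflection it is an entire function of polynomial
growth, that is, a polynomial.

For the expansions, insert
\[
\frac1{\mu-\ld}=-\frac1\ld-\frac\mu{\ld^2}+\frac{\mu^2}{\ld^2(\mu-\ld)}
\]
into $\mathcal Cg_1$, and use that $\br\mu^2g_1$, $g_2$ and their parameter
derivatives are integrable.
\end{proof}

\begin{prop}\label{multi}
Let $h=1$ and $\nu=0$. Then $U(\cdot,\cdot,0)=u_0$, and \eqref{param}
satisfies \eqref{forms} for $t>0$.
\end{prop}

\begin{proof}
By Main Theorem~\ref{main1} and \eqref{jost}, the function
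$\varphi(\xi,y,\cdot)$ solves \eqref{inv} at $t=0$. So the eigenfunction
$\Lambda$ of Main Theorem~\ref{main1} equals $\ld+\mathcal Cg_1$. Here
$g_1\in L^1$, hence $\ld(\Lambda-\ld)\to U$ as $\ld\to i\infty$. Comparing
with \eqref{Psiest} gives $U=u_0$.

For $t>0$ write $d\Lambda\wedge dM=d\ld\wedge\omega_1+\omega_2$, where
$\omega_1,\omega_2$ do not contain $d\ld$. By Lemma~\ref{poly} they are the
polynomial parts of their expansions:
\begin{align*}
\omega_1&=d\xi-\ld\,dy-\ld^2dt+U\,dt+2t\,dU
=dx-\ld\,dy-(\ld^2+u)\,dt,\\
\omega_2&=-du\wedge dy-\ld\,du\wedge dt+dv\wedge dt .
\end{align*}
The square of $d\Lambda\wedge dM$ is zero, so $\omega_1\wedge\omega_2=0$.
The coefficients of $\ld^0$ and $\ld^1$ in this identity are \eqref{forms}.
\end{proof}

\subsection{The outgoing condition}
Here we take $h=1$ and $\nu=0$. With $X=\xi+y^2/4t$ we have
\begin{equation}\label{square}
\xi-y\ld-t\ld^2=X-t\,(\ld+y/2t)^2 .
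\end{equation}
The integral $\int_\R(1+(X-\mu^2)^2)^{-1}d\mu$ is bounded in $X$ and tends
to $0$ as $|X|\to\infty$. Also $N^2\le\pi$. Thus \eqref{UN} gives
\begin{equation}\label{decay}
|U|+|U_\xi|\le C\ep(1+t)^{-1/2}.
\end{equation}
In particular $|2tU_\xi|\le C\ep\sqrt t$, and so $T_*\ge c\ep^{-2}$.

\begin{prop}\label{unique}
For $T<T_*$, formula \eqref{param} defines an outgoing solution of
\eqref{dkp} on $[0,T]$, and there is no other.
\end{prop}

\begin{proof}
For $t\le T$ the map $\xi\mapsto x$ is a diffeomorphism of $\R$, with
$|x-\xi|\le C\ep t$. Hence \eqref{param} is the graph of a solution that is
smooth for $t>0$, with $u$ continuous up to $t=0$. Both $u$ and
$u_x=U_\xi/(1+2tU_\xi)$ are bounded.

Where $|\eta|\le\rho_0/2$ we have $\br\ld\rho^{-2}\le4/\rho_0$. Elsewhere
$\br\ld\rho^{-2}\le\rho_0^2\le4|\eta|^2$. Since
$\|\eta\|^2\le N^2\le\int\rho_0^{-1}d\ld$, we obtain for $X>0$
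\[
|U|+|V|\le C\int_\R\frac{d\ld}{\rho_0}
\le C\int_\R\frac{d\mu}{|X-t\mu^2|^{7/8}}=Ct^{-1/2}X^{-3/8}.
\]
On $x=R$ with $R$ large, $X\ge R/2+y^2/4t$. Therefore
\begin{equation}\label{flux}
\int_0^T\!\!\int_\R(u^2+v^2)(R,y,t)\,dy\,dt
\le C\int_0^Tt^{-1/2}R^{-1/4}dt\longrightarrow0 .
\end{equation}

Let $(\tilde u,\tilde v)$ be another outgoing solution. Put
$\hat u=u-\tilde u$, $\hat v=v-\tilde v$ and $m=(u+\tilde u)/2$. Then
$\hat u_t+(m\hat u)_x+\hat v_y=0$ and $\hat v_x=\hat u_y$, whence
\begin{equation}\label{energy}
\p_t(\hat u^2)+\p_x(m\hat u^2-\hat v^2)+\p_y(2\hat u\hat v)=-m_x\hat u^2 .
\end{equation}
Fix $x_0\in\R$, and set $\sigma=T+1-t$ and
$\psi=x-x_0+\sigma\|m\|_\infty-y^2/4\sigma$. We have
\[
\psi_t\hat u^2+\psi_x(m\hat u^2-\hat v^2)+2\psi_y\hat u\hat v
=(m-\|m\|_\infty)\hat u^2-\Big(\hat v+\frac{y\hat u}{2\sigma}\Big)^2\le0 .
\]
Let $\gamma:\R\to[0,1]$ be smooth and nondecreasing, with zero set
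$(-\infty,0]$. Put
$I_R(t)=\iint_{x\le R}\gamma(\psi)\hat u^2\,dx\,dy$. The integrand is
supported in a fixed compact set, so $I_R(0+)=0$. Multiplying
\eqref{energy} by $\gamma(\psi)$ and integrating gives
\[
I_R'\le\|m_x\|_\infty I_R
+(1+\|m\|_\infty)\int_\R(\hat u^2+\hat v^2)(R,y,t)\,dy .
\]
By \eqref{out} and \eqref{flux}, the time integral of the last term tends to
zero along a sequence $R\to\infty$. Gronwall's inequality shows that
$\hat u=0$ where $\psi>0$. Since $x_0$ is arbitrary, $\hat u=0$. Then
$\hat v$ depends only on $t$, and it vanishes by \eqref{out}.
\end{proof}

\subsection{The long-time profile}
Let $G(X,\nu)$ be the value of $U$ at $\theta=(0,\nu,X,0,1)$.

\begin{prop}\label{profile}
The limit in Main Theorem~\ref{main2}(iii) holds, and $G\to0$ as
$|X|\to\infty$. If $G\equiv0$, then $u_0\equiv0$.
\end{prop}

\begin{proof}
As in \cite{MS08}, substitute $\ld=\nu+t^{-1/2}\mu$ with $\nu=-y/2t$. This
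substitution commutes with $\T$. By \eqref{square},
$\sqrt t\,U(X-t\nu^2,-2t\nu,t)$ is the value of $U$ at
$\theta=(t^{-1/2},\nu,X,0,1)$. The limit thus follows from the continuity in
Lemma~\ref{solve}. The decay in $X$ follows from \eqref{UN}.

Suppose $G\equiv0$, and apply Lemma~\ref{poly} to the family
$\theta=(0,\nu,X,0,1)$. Now $\Lambda=\nu+O(\ld^{-2})$, so
\[
d\Lambda\wedge dM=d\nu\wedge d(X-\ld^2).
\]
Hence $\p_\ld+2\ld\p_X$ annihilates $\Lambda$ and $M$, and therefore
$\mathcal Cg$. This remains true on the real axis, where $\mathcal Cg$ is
consequently $C^1$ and constant along the parabolas
$X-\ld^2=\mathrm{const}$. So $\mathcal Cg$ is even in $\ld$. An even element
of $\Hd$ is zero, since its Fourier transform is even and supported in a
half-line.

Thus $\K(\phi)=(\nu,X-\ld^2)$ for all $\nu$ and $X$, and $\K(\R^2)$ contains
$\R^2$. The map $\Re\K$ is injective because $|D\chi|\le C\ep$. It follows
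that $\Im\K\equiv0$. Then $U\equiv0$, and $u_0\equiv0$ by
Proposition~\ref{multi}.
\end{proof}

\subsection{Proof of Main Theorem \ref{main2}}
Unique solvability and part (i) follow from Lemma~\ref{solve},
Proposition~\ref{multi} and \eqref{decay}. The map \eqref{param} is an
embedding because $\xi=x-2tu$. Part (ii) follows from \eqref{decay} and
Proposition~\ref{unique}.

In view of Proposition~\ref{profile}, only the multivaluedness in (iii)
remains. If $u_0\not\equiv0$, there are $\nu$ and $X_1<X_2$ with
$G(X_1,\nu)>G(X_2,\nu)$. At $y=-2t\nu$ and $\xi_j=X_j-t\nu^2$ the
corresponding values of $x$ satisfy
\[
x_2-x_1=X_2-X_1+2\sqrt t\,\big(G(X_2,\nu)-G(X_1,\nu)+o(1)\big)<0
\]
for all large $t$. For fixed $t$ the difference $x-\xi$ is bounded, so
$\xi\mapsto x$ is not injective. Different values of $\xi$ with the same $x$
give different values of $u$. \qed

\section{Proof of Main Theorem \ref{main3}}

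In this section $u_0$ is merely smooth and real. On $\R^2\times\C_+$ the
fields $L$ and $\p_{\bar\ld}$ commute, and together with their conjugates
they span the complexified tangent space. By the Newlander--Nirenberg
theorem \cite{NN} they are the antiholomorphic directions of a complex
structure. Holomorphic eigenfunctions are exactly the holomorphic functions
on this connected complex surface, so they obey the identity theorem.
Analogous surfaces for geodesic flows are used in \cite{LM,BP}.

We shall make this surface concave near one trajectory by means of a weak
lens. Holomorphic functions then extend to a ball, and a second, much
smaller perturbation forces the extension to be constant. That concavity can
lead to a shortage of holomorphic functions is known from Rossi's example
\cite{Ro}.

\subsection{The extension lemma}
Let $\Gamma\subset\R^2$ be the open sector $|\arg|<\alpha$, where
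$\pi/2<\alpha<\pi$, and let
\[
W_r=\{\zeta\in\C^2:\ |\Re\zeta|<r,\ |\Im\zeta|<r,\ \Im\zeta\in\Gamma\}.
\]
The next lemma is a known local form of Bochner's tube theorem. We include a
proof by the approximation method of Baouendi and Treves \cite{BT}.

\begin{lem}\label{tube}
If $F$ is holomorphic on $W_r$, then there is a holomorphic function
$\tilde F$ on a ball $B\subset\C^2$ centred at $0$ with $\tilde F=F$ on
$B\cap W_r$.
\end{lem}

\begin{proof}
Choose $\beta\in C_c^\infty(\{a\in\R^2:|a|<r\})$ equal to $1$ for
$|a|\le r/2$. For $e\in\Gamma$ with $|e|<r/8$, define the entire function
\[
F_n(\zeta;e)=\frac n\pi\int_{\R^2}
\exp\big(-n(\zeta-a-ie)^2\big)\,\beta(a)F(a+ie)\,da ,
\]
where the square is the complex bilinear one. Let $\zeta\in W_{r/8}$. A
derivative in $e$ can be moved onto $\beta$ by integration by parts. On the
support of $\nabla\beta$,
\[
\Re(\zeta-a-ie)^2\ge(3r/8)^2-(r/4)^2>0 .
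\]
The set of admissible $e$ is connected. Hence, for fixed $e$, the difference
$F_n(\zeta;e)-F_n(\zeta;\Im\zeta)$ tends to zero. Also
$F_n(\zeta;\Im\zeta)\to F(\zeta)$. Both limits are locally uniform, so
$F_n(\cdot\,;e)\to F$ locally uniformly on $W_{r/8}$.

Since $\alpha>\pi/2$, there is a smooth odd $2\pi$-periodic function
$\vartheta$ with $|\vartheta|<\alpha$ and $\int_0^{2\pi}\cos\vartheta=0$.
The loop $(\cos\vartheta,\sin\vartheta)$ lies in $\Gamma$ and has mean zero.
It is therefore the imaginary part of the boundary value of a holomorphic
map $\Delta$ from the unit disc to $\C^2$ with $\Delta(0)=0$. Fix a small
$\sigma>0$. For $\zeta$ in a small ball $B$, of radius less than $r/8$, the
boundaries of the discs $\zeta+\sigma\Delta$ lie in one compact subset of
$W_{r/8}$. By the maximum principle, $F_n(\cdot\,;e)$ converges uniformly on
$B$. Its limit is $\tilde F$.
\end{proof}

\subsection{The potentials}
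Let $\kappa\in C_c^\infty((-1,1))$ be even and nonnegative, and suppose that
\begin{equation}\label{mY}
0<m:=\int_0^1\kappa(y)\,dy\le\tfrac12,\qquad Y>1+2/m .
\end{equation}
Let $J=(J_1,J_2)$ solve $J''+\kappa J=0$ with $J(0)=(1,0)$ and
$J'(0)=(0,1)$. Then $J_1$ is even, $J_2$ is odd, and $J_1J_2'-J_2J_1'=1$.

On $[0,1]$, concavity gives $1/2\le J_1\le1$ and $J_2'\ge1/2$. Hence
$J_1'(1)\le-m/2$. Since $J$ is affine for $y\ge1$, we get $J_1(Y)<0$, while
$J_2>0$ for $y>0$. The argument of $J$ is strictly increasing. So the rays
$\R_+J(y)$ with $|y|<Y$ fill a sector $\Gamma$ of the above type exactly
once.

Choose $f_0,f_1\in C_c^\infty((Y,Y+1))$ such that the vectors
$e_n=\int f_nJ\,dy$, $n=0,1$, are linearly independent. Extend both
sequences by $f_{n+2}=f_n$ and $e_{n+2}=e_n$. Let
$\beta_n\in C_c^\infty((2^{-n-1},2^{-n}))$ equal $1$ on a nonempty open
interval $I_n$, and let $\beta\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$.
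Put
\begin{equation}\label{w}
w(x,y)=\tfrac12\,x^2\beta(x)\kappa(y)+\sum_{n\ge0}c_n\,x\beta_n(x)f_n(y),
\end{equation}
where the real numbers $c_n\ne0$ tend to zero so fast that the series
converges in $\mathcal S(\R^2)$. Then $w\in C_c^\infty(\R^2)$.

\begin{prop}\label{const}
If $u_0=w$ on the strip $|x|<1$, then every holomorphic eigenfunction $\Psi$
is constant.
\end{prop}

\begin{proof}
Put $\psi=\ld J(y)-xJ'(y)\in\C^2$. Since $\Im\psi=J(y)\Im\ld$ and the
Wronskian is $1$, the map $\psi$ is a local diffeomorphism on
$\R^2\times\C_+$. It maps $\{|y|<Y\}$ bijectively onto $\R^2+i\Gamma$, and
$x=J_2\psi_1-J_1\psi_2$. For $|x|<1$ and $|y|<Y$ we have
$u_{0,x}=\kappa x$, so $L\psi=0$ and $\psi$ is a holomorphic chart. Thus
$F=\Psi\circ\psi^{-1}$ is holomorphic on $W_r$ for small $r$. Let $\tilde F$
and $B$ be given by Lemma~\ref{tube}, with the radius of $B$ less than $r$.

Choose $r_1<1$ so small that $\psi$ maps
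\[
Z=\{|x|<r_1,\ \ 1<y<Y+2,\ \ \ld\in\C_+,\ \ |\ld|<r_1\}
\]
into $\frac12B$. Then $\Psi=\tilde F(\psi)$ on $Z\cap\{y<Y\}$.

Let $n$ be large. On the connected set $Z_n=Z\cap\{x\in I_n\}$ we have
$u_{0,x}=c_nf_n(y)$. Therefore
\[
\psi^{(n)}=\psi+c_n\int_1^yf_nJ\,dy'
\]
satisfies $L\psi^{(n)}=0$ there, and it takes values in $B$. It equals
$\psi$ for $y<Y$. By the identity theorem, $\Psi=\tilde F(\psi^{(n)})$ on
all of $Z_n$.

On the connected set $Z_+=Z\cap\{y>Y+1\}$ the potential vanishes, so
$\tilde F(\psi+c_ne_n)$ is holomorphic there. It agrees with $\Psi$ on
$Z_+\cap Z_n$. Hence
\[
\Psi=\tilde F(\psi+c_ne_n)\quad\text{on }Z_+,\text{ for all large }n .
\]
Letting $n\to\infty$ gives $\Psi=\tilde F(\psi)$ on $Z_+$ as well. So
$\tilde F(\zeta+c_ne_n)=\tilde F(\zeta)$ on the open set $\psi(Z_+)$. Divide
the difference by $c_n$ and let $n\to\infty$, first through even and then
through odd values. The derivatives of $\tilde F$ along $e_0$ and $e_1$ both
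vanish. Thus $\tilde F$ is constant, and so is $\Psi$ by the identity
theorem.
\end{proof}

\subsection{End of the proof}
Proposition~\ref{const} is invariant under translations in $x$. For a given
$x_0$, the function $w(x-x_0,y)$ can be made arbitrarily small in
$\mathcal S$. Indeed, first choose $\kappa$ small, then choose $Y$ according
to \eqref{mY}, and finally choose the $c_n$ small.

Any real Schwartz function can be approximated by a real
$u\in C_c^\infty(\R^2)$. Take $x_0$ such that $u=0$ for $|x-x_0|<1$. Then
$u+w(x-x_0,y)$ has only constant holomorphic eigenfunctions. This proves the
density statement.

For the second statement, choose potentials $w_l$, $l\ge1$, of the form
\eqref{w}, with $m_l\le1/(2l)$ and $Y_l>1+2l/m_l$, so small that
\[
u_1(x,y)=\sum_{l\ge1}(-1)^lw_l(x-5l,y)
\]
converges in $\mathcal S$. Given a real $\sigma\ne0$, take $l$ with
$(-1)^l\sigma>0$ and $1/l\le|\sigma|\le l$. On the strip $|x-5l|<1$ the
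potential $\sigma u_1$ is a translate of $|\sigma|w_l$. The latter has the
form \eqref{w} and satisfies \eqref{mY}. Its vectors $e_0,e_1$ are still
independent: $J$ is affine on $(Y,Y+1)$ with Wronskian $1$, so independence
depends only on $f_0$ and $f_1$. Proposition~\ref{const} applies. \qed

\section{Concluding remarks}

For small analytic data, the direct transform, the inverse transform and the
long-time formula of Manakov and Santini are now all established. In the
Schwartz class the direct transform fails on a dense set, so the
eigenfunctions of \cite{GS} cannot in general be continued to the whole
half-plane.

Two questions are not settled here. The supports of our counterexamples grow
as their size decreases, so Main Theorem~\ref{main3} does not decide the
case of small smooth data supported in a fixed ball. We also have no result
for large analytic data, since \eqref{hj} and \eqref{int} are both solved by
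contraction.

\end{document}
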